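\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,hyperref}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\One}[1]{\mathbf{1}\{#1\}}
\newcommand{\dtv}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\miss}{\mathrm{miss}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\hel}{\mathsf{h}}
\newcommand{\Ch}{\widehat{C}_N}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ncal}{\mathcal{N}}

\title{Distribution-free inference for regression:\\ optimality at every distribution}
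\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How precise can distribution-free inference on $\E[Y\mid X]$ be when nothing is known about the distribution of $X$? Lee and Barber showed that confidence intervals can shrink when $X$ takes $M\ll n^2$ values, provided that these values are listed in advance and are roughly equally likely. We remove both requirements for binary responses. We construct a single valid procedure that, at every distribution, is essentially as short as the best valid procedure designed with knowledge of that distribution up to a relabeling of the features. The price is a constant factor in sample size. The optimal length is characterized by a linear program, which shows that $n^2$ is not the threshold once the support is unknown. The threshold is $n\log n$ in the worst case and $n^{3/2}$ in the best case, and between them there are phase transitions at $n^{1+1/(2r)}$, $r=1,2,\dots$, with an explicit limiting length in each regime. The same argument gives one confidence region for the joint distribution that is optimal in this sense for all hypotheses, and for all targets that are Lipschitz in total variation, simultaneously.
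\end{abstract}

\section{Introduction}

Suppose that $(X_1,Y_1),\dots,(X_n,Y_n)$ are drawn i.i.d.\ from a distribution $P$ on $\R^d\times\{0,1\}$, and that we would like to quantify our uncertainty about $\mu_P(x)=\E[Y\mid X=x]$ at a new feature vector $X_{n+1}$. If no assumptions are placed on $P$, responses at one feature value need not resemble responses at any other. Variation in $\mu_P$ can then be separated from noise only through feature values that occur more than once.

When the marginal $P_X$ is nonatomic there are no such repeats, and confidence intervals cannot shrink for a noisy response \citep{barber2020}. \citet{lee2021} studied general marginals through the effective support size
\[M_\gamma(P_X)=\min\{|A| : P_X(A)\geq 1-\gamma\}.\]
They proved a lower bound of order $\min\{M_\gamma^{1/4}/n^{1/2},1\}$ on the length. They matched it, up to the error of an initial estimate of $\mu_P$, when $P_X$ is nearly uniform on a list of points supplied to the procedure.

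The most surprising part of their result is the range $n\ll M\ll n^2$. In that range, however, most of the support is never observed, so the list cannot be learned from the data. This leaves open what can be achieved from the data alone, and whether one method can achieve it for all $P$.

\subsection{Our contributions}

A procedure $C$ maps the training data, a random seed and a point $x$ to a set $C(x)\subseteq[0,1]$, in a jointly measurable way.\footnote{All results and proofs remain valid if every set is required to be an interval, possibly empty.} Its length at $P$ is $\len_P(C)=\E_P[\Leb(C(X_{n+1}))]$.

\begin{definition}\label{def:valid}
$C$ is \emph{valid} at level $1-\alpha$ if $\PP_P\{\mu_P(X_{n+1})\in C(X_{n+1})\}\geq1-\alpha$ for every distribution $P$ on $\R^d\times\{0,1\}$.
\end{definition}

Our benchmark is an oracle that knows everything about $P$ except the locations of the feature values. We also allow it coarse information about these locations. Fix a partition of $\R^d$ into $B\geq1$ uncountable Borel cells, for instance the bins of a previously fitted model, and let $b(x)$ be the cell containing $x$.

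\begin{definition}\label{def:invariant}
$C$ is \emph{invariant} if $C(x)$ depends on $X_1,\dots,X_n,x$ only through their cells and through which of them are equal. The \emph{oracle length} is
\[L_{n,\alpha}(P)=\inf\{\len_P(C): C\text{ is invariant, uses $n$ data points, and is valid at level }1-\alpha\}.\]
\end{definition}

The procedure in this infimum may be tailored to $P$. Section~\ref{sec:invariance} shows that, for discrete features, no valid procedure, invariant or not, can beat $L_{n,\alpha}(P)$ at all relabelings of $P$. We prove three main results.

First, the oracle can be matched. For each $\eps>0$ there is one procedure $\Ch$, valid at level $1-\alpha$ and using $N=Kn$ data points, such that
\[\len_P(\Ch)\leq L_{n,\alpha}(P)+\eps\quad\text{for every $P$.}\]
The factor $K$ depends only on $\eps$, $\alpha$ and $B$. For a noisy response, the same procedure also attains the oracle's rate of convergence under every marginal $P_X$, up to a small change of level and the error of an initial estimate of $\mu_P$.

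Second, we characterize the oracle length and use this to find when it vanishes. With an accurate initial estimate, an effective support size $o(n\log n)$ always suffices, and no larger order does. An effective support size $\gg n^{3/2}$ never suffices. Between these extremes there are infinitely many regimes, and we compute the exact limiting length in each.

Third, these results are not specific to the conditional mean. For any finite response alphabet, we give one confidence region for $P$ that excludes every distribution whose neighborhood an invariant oracle could reject.

\subsection{Additional related work}

Hardness results for distribution-free regression are surveyed by \citet[Chapter 11]{angelopoulos2024}. Competing with an oracle that knows the distribution up to relabeling is an established goal in estimation \citep{orlitsky2015,valiant2016}. It has proved harder in testing. For two-sample testing, \citet{acharya2012} showed that a polynomial loss in sample size is unavoidable. \citet{blanc2025} obtained a polylogarithmic loss for uniformity testing on a known domain, and asked which other properties admit a nearly linear guarantee. Corollary~\ref{cor:targets} gives a constant loss for every property, on an unrestricted domain and with an arbitrarily small slack in total variation. \citet{dughmi2026} study a related benchmark of certifiable error rates in PAC learning, where the loss is quadratic.

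Our techniques draw on the literature on symmetric properties of discrete distributions. Matching moments to hide rare values goes back to \citet{raskhodnikova2009}. Treating frequent values directly and approximating the counts of rare values by Poisson variables is the approach of \citet{valiant2011testing}, whose guarantees are worst-case and lose a factor that grows with the domain. The scale $n\log n$ is familiar from support size estimation \citep{valiant2011unseen,wu2019}. The scale $n^{3/2}$ is familiar from two-sample testing \citep{chan2014} and from testing uniformity on an unknown support \citep{batu2017}. Linear programs and analytic continuation are used for related minimax problems by \citet{polyanskiy2019}. Our main new tool is Lemma~\ref{lem:hybrid}, which exchanges the rare parts of two distributions with an error that depends on neither distribution nor on $n$.

\section{Main results: lower bound}

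We first set up notation. The \emph{mark} of a data point $(x,y)$ is $z=(b(x),y)$, which takes $k=2B$ values. The \emph{type} of a feature value in a sample is the vector $j\in\mathbb{Z}_{\geq0}^k$ counting how often it occurs with each mark. We write $|j|=\sum_zj_z$. The \emph{fingerprint} $\Phi=(\Phi_j)_{j\neq0}$ of the sample lists the number of feature values of each type.

Fix $\alpha\in(0,1)$, $n\geq2$ and a tolerance $\eta\in(0,\alpha/12]$, and set
\begin{equation}\label{eq:params}
\rho=\eta^3/k^2,\qquad t=n/\eta,\qquad s=t/\rho,\qquad m=s-t.
\end{equation}
Thus $t$, $s$ and $m$ are constant multiples of $n$. The letter $c$ denotes universal constants, which may change from line to line.

Let $Q$ be a finite measure on $\R^d\times\{0,1\}$. We write $|Q|$ for its total mass, $\mu_Q$ for its conditional mean, and $q(x)=Q_X(\{x\})$. Likewise $p(x)=P_X(\{x\})$. A \emph{Poisson sample from $sQ$} is a Poisson process with intensity $sQ$, and $f_Q$ denotes its expected fingerprint. We compare fingerprints by a Hellinger distance that discounts frequent values geometrically:
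\[\hel(f,g)^2=\sum_{j\neq0}\rho^{|j|}\big(\sqrt{f_j}-\sqrt{g_j}\big)^2,\qquad
\Ncal(P)=\{Q: |Q|\leq2,\ \hel(f_P,f_Q)\leq2\eta\}.\]

The difficulty lies at feature values that have not been observed. There an invariant procedure reports one random set per cell. For a tuple $S=(S^1,\dots,S^B)$ of random subsets of $[0,1]$, define
\[w_b(Q)=\int_{b(x)=b}e^{-sq(x)}\,\mathsf{d}Q_X(x),\qquad
\miss_Q(S)=\int e^{-sq(x)}\,\PP\{\mu_Q(x)\notin S^{b(x)}\}\,\mathsf{d}Q_X(x).\]
These are the expected unobserved mass in cell $b$ and the expected unobserved mass that $S$ fails to cover. Finally, let
\begin{equation}\label{eq:V}
V_{n,\eta}(P)=\inf\Big\{\sum_bw_b(P)\,\E[\Leb(S^b)]\ :\ \miss_Q(S)\leq\alpha\text{ for all }Q\in\Ncal(P)\Big\}.
\end{equation}
This is a linear program in the distribution of $S$.

\begin{theorem}\label{thm:lower}
For every distribution $P$, we have $L_{n,\alpha}(P)\geq V_{n,\eta}(P)-c\eta/\alpha$.
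\end{theorem}

Section~\ref{sec:upper} shows that $V_{n,\eta}(P)$ is attainable, so that \eqref{eq:V} characterizes the oracle length.

\subsection{Special cases}\label{sec:special}

In this subsection $B=1$, the level is fixed, $n\to\infty$, and $P$ may vary with $n$. Call $P$ \emph{fair} if $\mu_P\equiv1/2$. This case represents a perfect initial estimate. Indeed, given any response $Y\in[0,1]$ and any estimate $\mu$, the recentered response $\widetilde Y\sim\mathrm{Bernoulli}((1+Y-\mu(X))/2)$ has conditional mean $1/2+(\mu_P-\mu)/2$.

\paragraph{Bounded effective support size}
Length $1-\alpha$ is achieved by ignoring the data and reporting $[0,1]$ with probability $1-\alpha$. The next result describes when the effective support size allows us to do better.

\begin{theorem}\label{thm:thresholds}
\begin{enumerate}
\item[(a)] If $M_\gamma(P_X)=o(n\log n)$ for a fixed $\gamma<\alpha$, and $\E[(\mu_P(X)-1/2)^2]\to0$, then $L_{n,\alpha}(P)\to0$.
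\item[(b)] If $M/(n\log n)\to\infty$, then the supremum of $L_{n,\alpha}(P)$ over fair distributions with at most $M$ feature values tends to $1-\alpha$.
\item[(c)] If $P$ is fair and $M_\gamma(P_X)/n^{3/2}\to\infty$ for a fixed $\gamma>\alpha$, then $\liminf L_{n,\alpha}(P)\geq\gamma-\alpha$.
\end{enumerate}
\end{theorem}

\paragraph{Features of comparable probability}
Between $n\log n$ and $n^{3/2}$, the answer depends on the shape of $P_X$. For a distribution $G$ on an interval $[u_-,u_+]\subset(0,\infty)$, let
\[\kappa_r(G)=\min\Big\{\int g^2\,\mathsf{d}G : g\text{ a polynomial of degree}\leq r,\ g(0)=1\Big\}\]
be its Christoffel function at zero.

\begin{theorem}\label{thm:staircase}
Let $P$ be fair. Suppose that $Mp(X)\in[u_-,u_+]$ almost surely and that the distribution of $Mp(X)$ converges to $G$. If $M\gg n^{3/2}$, then $L_{n,\alpha}(P)\to1-\alpha$. If
\[n^{1+\frac1{2r+2}}\ll M\ll n^{1+\frac1{2r}}\]
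for an integer $r\geq1$, then
\[L_{n,\alpha}(P)\to\Big(1-\frac{\alpha}{\kappa_r(G)}\Big)_+,\]
where the limit is read as $0$ if $\kappa_r(G)=0$.
\end{theorem}

To interpret this, note that in the $r$th regime many feature values appear $2r+1$ times, which reveals $2r$ moments of $G$. The number $\kappa_r(G)$ measures how much nonatomic mass is compatible with those moments. If $G$ has infinite support, then $\kappa_r(G)$ decreases strictly to zero. Placing most of the mass of $G$ close to zero produces any desired number of distinct positive limits.

\paragraph{Uniform features}
If $P_X$ is uniform on $M$ unknown points, then $\kappa_1=0$. The limiting length therefore jumps from $0$ to $1-\alpha$ at $M\asymp n^{3/2}$. For $n^{3/2}\ll M\ll n^2$, the interval of \citet{lee2021} shrinks when it is given the support. Without the support, the data are asymptotically of no use.

\subsection{Why invariance?}\label{sec:invariance}

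For discrete $P_X$, a \emph{relabeling} is an injection $\sigma$ from the atoms of $P_X$ into $\R^d$ that preserves cells. Write $P^\sigma$ for the distribution of $(\sigma(X),Y)$.

\begin{proposition}\label{prop:invariance}
If $P_X$ is discrete, then $L_{n,\alpha}(P)=\inf_C\sup_\sigma\len_{P^\sigma}(C)$, where the infimum is over all procedures valid at level $1-\alpha$.
\end{proposition}

Our lower bounds thus apply, at the least favorable labeling, to every method. This includes methods that try to learn the support by data splitting.

\section{Main results: upper bound}\label{sec:upper}

We now give a procedure that attains \eqref{eq:V} without knowledge of $P$. It uses
\[N\geq k^3n/\eta^{10}=ks/\eta^6\]
data points, and the test point is $X_{N+1}$. It accepts an optional initial estimate $\mu:\R^d\to[0,1]$. With the default $\mu\equiv1/2$, the procedure is invariant.

Draw independent $N_1,N_2\sim\Poi(s)$. Let block 0 be the first $n$ data points, block 1 the next $N_1$, and block 2 the next $N_2$. If $n+N_1+N_2>N$, report $[0,1]$. Otherwise set $\alpha_0=\alpha-6\eta$ and proceed as follows.

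\begin{itemize}
\item {\bf Step 1: find the plausible distributions.} Let $\Phi$ be the fingerprint of block 1, and let
\[\widehat{\mathcal Q}=\{\text{distributions }Q:\hel(\Phi,f_Q)\leq\eta\}.\]
Let $s\widehat w_b$ be the number of values in cell $b$ that occur exactly once in block 1, so that $\widehat w_b$ is the Good--Turing estimate \citep{good1953}. Let $s\widehat p(A)$ be the number of points of block 1 with features in $A$.

\item {\bf Step 2: choose a list, and sets for the values off the list.} If some $A$ with $|A|\leq n$ has $\widehat p(A)\geq1-\alpha_0+\eta$, let $\Lcal$ be a smallest such set, with ties broken by order of appearance, and let every $\widehat S^b$ be empty. Otherwise, let $\Lcal$ be the set of feature values in block 2, and draw $\widehat S$ from a distribution that solves
\begin{equation}\label{eq:program}
\text{minimize }\sum_b\Big(\widehat w_b+\frac\eta k\Big)\E[\Leb(S^b)]\quad\text{subject to }\miss_Q(S)\leq\alpha_0\text{ for all }Q\in\widehat{\mathcal Q}
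\end{equation}
to within $\eta/n$. The sets $S^b=[0,1]$ are always feasible. We fix one solution for each of the countably many values of $\Phi$.

\item {\bf Step 3: build intervals for the values on the list.} For $x\in\Lcal$, let $N_x$ and $\bar y_x$ be the count and mean response at $x$ among all $N$ points, and let $n_x$ be the count in block 0. Following \citet{lee2021}, compute
\[Z=\sum_{x\in\Lcal:\,n_x\geq2}\frac1{n_x}\sum_{\substack{i\neq i'\leq n\\X_i=X_{i'}=x}}(Y_i-\mu(x))(Y_{i'}-\mu(x)),\]
and set
\[\widehat Z=2Z_++2\sqrt{|\Lcal|/\eta}+4/\eta,\qquad\widehat r=\frac1\eta\sqrt{\frac{2|\Lcal|+n}{n(n-1)}\,\widehat Z}.\]

\item {\bf Step 4: combine.} Report
\begin{equation}\label{eq:procedure}
\Ch(x)=\begin{cases}\Big[\bar y_x\pm\sqrt{\tfrac{\log(2/\eta)}{2N_x}}\Big]\cap[\mu(x)\pm\widehat r]\cap[0,1],&x\in\Lcal,\\[4pt]\widehat S^{b(x)},&x\notin\Lcal.\end{cases}
\end{equation}
\end{itemize}

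\begin{theorem}\label{thm:valid}
For any initial estimate $\mu$, the procedure \eqref{eq:procedure} is valid at level $1-\alpha$.
\end{theorem}

The next theorem is our main result for regression. It places no condition on $P_X$.

\begin{theorem}\label{thm:length}
\begin{enumerate}
\item[(a)] For every $P$ and $\mu$,
\[\len_P(\Ch)\leq V_{n,\eta}(P)+c\eta/\alpha\leq L_{n,\alpha}(P)+2c\eta/\alpha.\]
\item[(b)] There is a universal constant $c_0$ such that the following holds whenever $c_0\eta\leq\eps<\alpha$. Suppose that $\Var_P(Y\mid X)\geq v>0$ almost surely, and let $\err_\mu^2=\E[(\mu_P(X)-\mu(X))^2]$. With probability at least $1-\eps$,
\[\E\big[\Leb(\Ch(X_{N+1}))\ \big|\ \text{training data},N_1,N_2\big]\leq c_1\big(L_{n,\alpha-\eps}(P)+\err_\mu\big),\]
where $c_1$ depends only on $\eta$, $k$ and $v$.
\end{enumerate}
\end{theorem}

Part (a) compares the two procedures at the same level and with leading constant one. The regimes of Theorem~\ref{thm:staircase} are unaffected by logarithmic factors when $M$ is a non-critical power of the sample size. For such $M$, taking $\eta=1/\log N$ gives a procedure that attains the exact limits of that theorem with no loss in sample size.

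Part (b) remains informative when the oracle length vanishes. It plays the role of Theorem 3 of \citet{lee2021}, with neither a supplied support nor near-uniformity.

\subsection{Beyond the conditional mean}

Now let $Y$ take values in any finite set $\mathcal Y$, let $k=B|\mathcal Y|$, and use \eqref{eq:params} with any $\eta\leq1/12$. Attach independent standard exponential variables $E_x$ to the feature values, and define
\begin{equation}\label{eq:D}
A_Q=\{x:E_x<mq(x)\},\qquad D(P,Q)=\E\big\|P|_{A_P}-Q|_{A_Q}\big\|_1.
\end{equation}
Here $Q|_A$ is the restriction of $Q$ to features in $A$, and $\|\cdot\|_1$ is the total variation norm. Only the countably many atoms are involved. The pseudometric $D$ compares the frequent parts of two distributions. With $\widehat P$ the empirical distribution of all $N\geq k^3n/\eta^{10}$ points, define
\[\widehat{\mathcal R}=\{Q\in\widehat{\mathcal Q}:D(Q,\widehat P)\leq4\eta^2\}.\]
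If the blocks do not fit in the sample, let $\widehat{\mathcal R}$ contain all distributions. A test is called invariant if it uses the features only through their cells and ties.

\begin{theorem}\label{thm:region}
Let $\eps\in(0,1/3)$ and $\eta=\eps/c$, for a large enough universal constant $c$. For every $P$, the following holds with probability at least $1-\eps$. The region $\widehat{\mathcal R}$ contains $P$, and for every $Q\in\widehat{\mathcal R}$ and every invariant test $\phi\in[0,1]$ based on $n$ data points,
\[\E_P[\phi]\leq\sup_{Q':\,\dtv(Q',Q)\leq\eps}\E_{Q'}[\phi]+\eps.\]
\end{theorem}

\begin{corollary}\label{cor:targets}
On the event of Theorem~\ref{thm:region}, the following statements hold simultaneously.
\begin{enumerate}
\item[(a)] Let $\mathcal P_0$ be any null hypothesis. Suppose that some invariant test with $n$ data points rejects with probability at least $2/3$ at $P$, and with probability at most $1/3$ at all distributions within total variation $\eps$ of $\mathcal P_0$. Then $\widehat{\mathcal R}\cap\mathcal P_0=\emptyset$.
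\item[(b)] Let $\psi$ be any functional with $|\psi(Q)-\psi(Q')|\leq\dtv(Q,Q')$. Suppose that some invariant interval with $n$ data points covers $\psi$ with probability at least $1-\alpha$ under every distribution, and has length at most $\ell$ with probability greater than $2(\alpha+\eps)$ under $P$. Then $[\inf_{\widehat{\mathcal R}}\psi,\sup_{\widehat{\mathcal R}}\psi]$ contains $\psi(P)$ and has length at most $\ell+2\eps$.
\end{enumerate}
\end{corollary}

Part (b) applies to the Bayes error, to the residual variance $\E[\Var(Y\mid X)]$ of a response in $[0,1]$, and to the distance from $P$ to any model. One such model is conditional independence of two components of $Y$ given $X$.

\section{Discussion}

Up to a constant factor in sample size and a small slack, knowing $P$ up to relabeling gives no advantage for distribution-free inference. Knowing the labels does give an advantage, and it accounts for the gap between $n^{3/2}$ and $n^2$. A procedure that lacks the support must use the data to rule out a large nonatomic component, and pairwise ties cannot do this.

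Several questions remain. We have not optimized the factor $k^3/\eta^{10}$, which is far too large for practical use. The program \eqref{eq:program} is infinite-dimensional, and we make no claim about its computational cost. Bounded responses can be handled validly by random rounding, but our optimality statements then refer to competitors that see the rounded responses. Finally, the term $\err_\mu$ in Theorem~\ref{thm:length}(b) is present because the oracle need not learn $\mu_P$, and we do not know its optimal form.

\begin{thebibliography}{99}

\bibitem[Acharya et~al.(2012)]{acharya2012}
J.~Acharya, H.~Das, A.~Jafarpour, A.~Orlitsky, S.~Pan, and A.~T. Suresh. Competitive classification and closeness testing. In \emph{COLT}, 2012.

\bibitem[Angelopoulos et~al.(2024)]{angelopoulos2024}
A.~N. Angelopoulos, R.~F. Barber, and S.~Bates. Theoretical foundations of conformal prediction. arXiv:2411.11824, 2024.

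\bibitem[Barber(2020)]{barber2020}
R.~F. Barber. Is distribution-free inference possible for binary regression? \emph{Electronic Journal of Statistics}, 14, 2020.

\bibitem[Barbour and Hall(1984)]{barbour1984}
A.~D. Barbour and P.~Hall. On the rate of Poisson convergence. \emph{Mathematical Proceedings of the Cambridge Philosophical Society}, 95, 1984.

\bibitem[Batu and Canonne(2017)]{batu2017}
T.~Batu and C.~L. Canonne. Generalized uniformity testing. In \emph{FOCS}, 2017.

\bibitem[Blanc et~al.(2025)]{blanc2025}
G.~Blanc, C.~L. Canonne, and E.~Waingarten. Instance-optimal uniformity testing and tracking. arXiv:2508.02637, 2025.

\bibitem[Chan et~al.(2014)]{chan2014}
S.-O. Chan, I.~Diakonikolas, G.~Valiant, and P.~Valiant. Optimal algorithms for testing closeness of discrete distributions. In \emph{SODA}, 2014.

\bibitem[Chihara(1978)]{chihara1978}
T.~S. Chihara. \emph{An Introduction to Orthogonal Polynomials}. Gordon and Breach, 1978.

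\bibitem[Dughmi and Pour(2026)]{dughmi2026}
S.~Dughmi and A.~F. Pour. Relatively smart: a new approach for instance-optimal learning. arXiv:2603.01346, 2026.

\bibitem[Good(1953)]{good1953}
I.~J. Good. The population frequencies of species and the estimation of population parameters. \emph{Biometrika}, 40, 1953.

\bibitem[Lee and Barber(2021)]{lee2021}
Y.~Lee and R.~F. Barber. Distribution-free inference for regression: discrete, continuous, and in between. In \emph{NeurIPS}, 2021. arXiv:2105.14075.

\bibitem[Orlitsky and Suresh(2015)]{orlitsky2015}
A.~Orlitsky and A.~T. Suresh. Competitive distribution estimation: why is Good--Turing good. In \emph{NeurIPS}, 2015.

\bibitem[Polyanskiy and Wu(2019)]{polyanskiy2019}
Y.~Polyanskiy and Y.~Wu. Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616, 2019.

\bibitem[Raskhodnikova et~al.(2009)]{raskhodnikova2009}
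S.~Raskhodnikova, D.~Ron, A.~Shpilka, and A.~Smith. Strong lower bounds for approximating distribution support size and the distinct elements problem. \emph{SIAM Journal on Computing}, 39, 2009.

\bibitem[Valiant(2011)]{valiant2011testing}
P.~Valiant. Testing symmetric properties of distributions. \emph{SIAM Journal on Computing}, 40, 2011.

\bibitem[Valiant and Valiant(2011)]{valiant2011unseen}
G.~Valiant and P.~Valiant. Estimating the unseen: an $n/\log(n)$-sample estimator for entropy and support size, shown optimal via new CLTs. In \emph{STOC}, 2011.

\bibitem[Valiant and Valiant(2016)]{valiant2016}
G.~Valiant and P.~Valiant. Instance optimal learning of discrete distributions. In \emph{STOC}, 2016.

\bibitem[Wu and Yang(2019)]{wu2019}
Y.~Wu and P.~Yang. Chebyshev polynomials, moment matching, and optimal estimation of the unseen. \emph{Annals of Statistics}, 47, 2019.

\end{thebibliography}

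\appendix

\section{Proof of Proposition~\ref{prop:invariance}}

An invariant procedure has the same length at every $P^\sigma$, so the right-hand side is at most $L_{n,\alpha}(P)$.

Conversely, let $C$ be valid, and fix a nonatomic distribution on each cell. Let $C'$ replace each distinct value among $X_1,\dots,X_n,x$ by an independent draw from the distribution on its cell, and then run $C$. This procedure is invariant. For any $Q$ with discrete features, running $C'$ at $Q$ amounts to running $C$ at $Q^\sigma$ for a random relabeling $\sigma$. Hence $C'$ has coverage at least $1-\alpha$ at such $Q$, and $\len_P(C')\leq\sup_\sigma\len_{P^\sigma}(C)$.

For general $Q$, we use the resampling argument of \citet{barber2020}. Replace $Q_X$ by the empirical distribution of $J$ draws from $Q_X$, keeping $\mu_Q$ unchanged. Averaged over these draws, a sample of size $n+1$ from the new distribution is within total variation $(n+1)^2/J$ of a sample from $Q$. Letting $J\to\infty$ gives coverage at $Q$. \qed

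\section{Proof of Theorem~\ref{thm:lower}}

We begin with four elementary facts. For a nonnegative random variable $U$ with positive mean, and for $0\leq u\leq1/(2k)$,
\begin{equation}\label{eq:elementary}
\E\big(\sqrt U-\sqrt{\E U}\big)^2\leq\frac{\Var(U)}{\E U},\qquad\sum_{j\neq0}u^{|j|}=(1-u)^{-k}-1\leq2ku.
\end{equation}
By Chebyshev's inequality,
\begin{equation}\label{eq:enough}
\PP\{\Poi(t)<n\}\leq4/t\leq4\eta.
\end{equation}
Finally, $tw_b(Q)$ is the sum of $\rho f_Q(j)$ over the types with $|j|=1$ in cell $b$. So for $|Q|\leq2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:w}
\sum_b|w_b(P)-w_b(Q)|\leq t^{-1}\hel(f_P,f_Q)\big(\sqrt t+\sqrt{2t}\big)\leq3\,\hel(f_P,f_Q).
\end{equation}

The proof rests on a random measure that joins the frequent part of $P$ to the rare part of $Q$. With $A_P$ and $A_Q$ built from the same variables $E_x$ as in \eqref{eq:D}, define the \emph{hybrid}
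\[H=P|_{A_P}+Q|_{A_Q^c}.\]
To keep the two summands on disjoint sets, we move the $P$-mass at each $x\in A_P\setminus A_Q$ to its own new point in the same cell, which is an atom of neither $P_X$ nor $Q_X$. Considering each $x$ separately gives
\begin{equation}\label{eq:close}
\E\|H-Q\|_1\leq D(P,Q).
\end{equation}
We will need two lemmas, proved in Appendix~\ref{app:lemmas}. The first holds for any finite response alphabet.

\begin{lemma}\label{lem:hybrid}
Let $P$ be a distribution and $Q$ a finite measure. Let $\Phi^H$ be the fingerprint obtained by drawing $H$ and then a Poisson sample from $tH$. Let $\Phi^P$ be the fingerprint of a Poisson sample from $tP$. Then
\[\dtv(\Phi^H,\Phi^P)\leq\hel(f_P,f_Q)+c\eta.\]
\end{lemma}

An invariant procedure $C$ reports the same set $C^b$ at all points of cell $b$ outside $\{X_1,\dots,X_n\}$. Let $S_C=(C^1,\dots,C^B)$, computed from $n$ draws from $P$.

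\begin{lemma}\label{lem:imitate}
If $C$ is invariant and valid at level $1-\alpha'$, then $\miss_Q(S_C)\leq\alpha'+c\eta$ for all $Q\in\Ncal(P)$.
\end{lemma}

Now let $C$ be invariant and valid at level $1-\alpha$. Let $W_b$ be the $P_X$-mass of cell $b$ outside $\{X_1,\dots,X_n\}$. Let $T_b$ be the sum of $p(x)e^{-sp(x)}$ over the distinct training values $x$ in cell $b$. Then
\begin{equation}\label{eq:W}
w_b(P)\leq W_b+T_b,\qquad\E\sum_bT_b\leq\E\big[np(X)e^{-sp(X)}\big]\leq n/s\leq\eta.
\end{equation}
It follows that
\begin{equation}\label{eq:lenC}
\len_P(C)\geq\sum_b\E[W_b\Leb(C^b)]\geq\sum_bw_b(P)\E[\Leb(C^b)]-\eta.
\end{equation}
Replace all the sets in $S_C$ by $[0,1]$ with probability $\min\{1,c\eta/\alpha\}$. By Lemma~\ref{lem:imitate}, the result is feasible in \eqref{eq:V}. The replacement adds at most $c\eta/\alpha$ to the objective, which proves the theorem. \qed

\section{Proofs of Theorems~\ref{thm:thresholds} and~\ref{thm:staircase}}

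By Theorem~\ref{thm:lower}, and by Theorems~\ref{thm:valid} and~\ref{thm:length}(a) with $\mu\equiv1/2$,
\[V_{n,\eta}(P)-c\eta/\alpha\leq L_{n,\alpha}(P)\leq V_{n',\eta}(P)+c\eta/\alpha,\qquad n'=\lfloor\eta^{10}n/k^3\rfloor.\]
It therefore suffices to prove each bound for $V$, with $\eta$ fixed and $s\asymp t\asymp n$, and then to let $\eta\to0$. Implied constants in this appendix may depend on all fixed parameters.

\subsection{Upper bounds}

Inside an integral against $Q_X$, write $\lambda=sq(x)$ and $\Delta=\mu_Q(x)-1/2$. Define
\[\nu_i(Q)=\int e^{-\lambda}\frac{\lambda^i}{i!}\,\mathsf{d}Q_X\quad(i\geq0),\qquad\tilde\nu_i(Q)=\int\Delta^2e^{-\lambda}\frac{\lambda^i}{i!}\,\mathsf{d}Q_X\quad(i\geq1).\]
Both have the form $\frac{i+1}s\sum_{|j|=i+1}\beta_jf_Q(j)$ with $|\beta_j|\leq1$. For $\nu_i$, take $\beta_j=1$. For $\tilde\nu_i$, let $\beta_j$ be the average of $(y-\frac12)(y'-\frac12)$ over pairs of distinct observations in a group of type $j$.

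If $Q\in\Ncal(P)$, then $\sum_{|j|=i+1}(\sqrt{f_P(j)}-\sqrt{f_Q(j)})^2\leq\rho^{-(i+1)}$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:moments}
|\nu_i(Q)-\nu_i(P)|,\ |\tilde\nu_i(Q)-\tilde\nu_i(P)|\ \leq\ (i+1)\rho^{-(i+1)}\Big(2\sqrt{\nu_i(P)/s}+1/s\Big).
\end{equation}
Fix $\xi\in(0,1/2)$ and let $S_\xi=[\frac12-\xi,\frac12+\xi]$. All estimates below are uniform over $Q\in\Ncal(P)$.

\paragraph{Theorem~\ref{thm:thresholds}(a)}
For complex $z$ with positive real part, define
\begin{align*}
\Psi_Q(z)&=\int\Big(e^{-z\lambda}+\xi^{-2}\Delta^2(e^{-\lambda}-e^{-z\lambda})\Big)\,\mathsf{d}Q_X\\
&=\nu_0(Q)+\sum_{i\geq1}(1-z)^i\big(\nu_i(Q)-\xi^{-2}\tilde\nu_i(Q)\big).
\end{align*}
For real $z\geq1$ the integrand is at least $e^{-\lambda}\One{|\Delta|>\xi}$, so $\miss_Q(S_\xi)\leq\Psi_Q(z)$.

The function $\Psi_Q-\Psi_P$ is analytic and $O(1)$ on the right half-plane. By \eqref{eq:moments}, it is $O(s^{-1/2})$ on $|z-1|\leq\rho/2$. The map $\zeta=(z-1)/(z+1)$ sends the half-plane onto the unit disc, and $|\zeta|\leq\rho/5$ implies $|z-1|\leq\rho/2$. Hadamard's three-circles theorem now gives, for real $z\geq2$,
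\[|\Psi_Q(z)-\Psi_P(z)|=O(s^{-\omega/2}),\qquad\omega=\frac{\log\frac{z+1}{z-1}}{\log(5/\rho)}\geq\frac2{z\log(5/\rho)}.\]
Choose $z\geq2$ with $M_\gamma(P_X)/s\ll z\ll\log s$. Then this difference tends to zero. Since $pe^{-zsp}\leq1/(zs)$,
\[\Psi_P(z)\leq\gamma+\frac{M_\gamma(P_X)}{zs}+\xi^{-2}\E[(\mu_P(X)-1/2)^2]\to\gamma<\alpha.\]
So $S_\xi$ is feasible for large $n$, and $V\leq2\xi$. Let $\xi\to0$.

\paragraph{Theorem~\ref{thm:staircase}}
The bound $1-\alpha$ is trivial, so assume $n\ll M\ll n^{1+1/(2r)}$. Put $u=Mq(x)=M\lambda/s$. We have $\nu_i(P)=O((s/M)^i)$, and $M^i/s^{i+1}\to0$ for $i\leq2r$. Multiplying \eqref{eq:moments} by $i!(M/s)^i$ therefore shows that
\[\int u^ie^{-\lambda}\,\mathsf{d}Q_X\to\int u^i\,\mathsf{d}G\quad(0\leq i\leq2r),\qquad\int u\Delta^2e^{-\lambda}\,\mathsf{d}Q_X\to0.\]
Let $g$ attain $\kappa_r=\kappa_r(G)$, and choose $u_0>0$ such that $(1+\xi)g^2\geq1$ on $[0,u_0]$. For all $u\geq0$,
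\[\One{|\Delta|>\xi}\leq(1+\xi)g(u)^2+\frac{u\Delta^2}{u_0\xi^2}.\]
Hence $\miss_Q(S_\xi)\leq\kappa_r+2\xi$ for large $n$. Report $S_\xi$ with probability $\min\{1,\alpha/(\kappa_r+2\xi)\}$, and $[0,1]$ otherwise. This is feasible, and letting $\xi\to0$ gives $\limsup V\leq(1-\alpha/\kappa_r)_+$.

\subsection{Lower bounds}

In each case $P$ is fair, and we construct a measure $Q$ with $|Q|\leq2$ whose marginal has a nonatomic part of mass $a$. We set $\mu_Q=1/2$ on the atoms, and let $\mu_Q$ be uniformly distributed on $[0,1]$ under the normalized nonatomic part. Define
\[F_Q(\ell)=\rho^\ell\sum_{|j|=\ell}f_Q(j)=\frac{t^\ell}{\ell!}\int q^{\ell-1}e^{-sq}\,\mathsf{d}Q_X,\qquad\ell\geq1.\]
Under both $P$ and $Q$, this total is divided among the types with $|j|=\ell$ in $\mathrm{Binomial}(\ell,1/2)$ proportions. Consequently,
\[\hel(f_P,f_Q)^2=\sum_\ell\Big(\sqrt{F_P(\ell)}-\sqrt{F_Q(\ell)}\Big)^2\leq\sum_\ell|F_P(\ell)-F_Q(\ell)|.\]
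Suppose that $\hel(f_P,f_Q)\to0$. Then $Q\in\Ncal(P)$ for large $n$, so every feasible $S$ satisfies $a(1-\E[\Leb(S)])\leq\alpha$. Using \eqref{eq:w} as well, we obtain
\begin{equation}\label{eq:principle}
V\geq w_1(P)(1-\alpha/a),\qquad w_1(P)\geq a-o(1).
\end{equation}

\paragraph{Theorem~\ref{thm:thresholds}(b)}
Fix $a\in(\alpha,1)$. Let $R=\lceil2\log t\rceil$, and let $\delta\to0$ slowly enough that $Rs/\delta=o(M)$. Consider the nodes $\lambda_0=\delta/(2R)$ and $\lambda_i=i^2/(2R)$ for $1\leq i\leq R$. By Lagrange interpolation, there are coefficients $d_i$ such that $g(0)=\sum_{i=0}^Rd_ig(\lambda_i)$ for all polynomials of degree at most $R$. Explicitly,
\[d_0=\prod_{i=1}^R(1-\delta/i^2)^{-1},\qquad|d_i|=\frac{2\delta}{i^2-\delta}\cdot\frac{(R!)^2}{(R-i)!(R+i)!}\quad(i\geq1).\]
The last ratio equals $\prod_{l=1}^i\big(1-\frac{2l-1}{R+l}\big)\leq e^{-\lambda_i}$. Thus $d_0e^{\lambda_0}\to1$ and $\sum_{i\geq1}|d_i|e^{\lambda_i}\to0$.

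Writing $d_i^\pm$ for the positive and negative parts of $d_i$, set
\[J_i^\pm=as\,d_i^\pm e^{\lambda_i}/\lambda_i+\sqrt s.\]
Give $P_X$ a total of $\lfloor J_i^+\rfloor$ atoms of mass $\lambda_i/s$, for each $i$. Their combined mass tends to $a$. Put the remaining mass on one further atom. Then $P_X$ has at most $s/\lambda_0+1\leq M$ atoms for large $n$. Give $Q_X$ a total of $\lfloor J_i^-\rfloor$ atoms of mass $\lambda_i/s$ for each $i$, the same further atom, and nonatomic mass $a$. Then $|Q|\to1$.

If the numbers $J_i^\pm$ were not rounded, we would have
\[F_P(\ell)-F_Q(\ell)=\frac{at\rho^{\ell-1}}{\ell!}\Big(\sum_id_i\lambda_i^{\ell-1}-\One{\ell=1}\Big).\]
This is zero for $\ell\leq R+1$. For larger $\ell$, its absolute value is at most $2t(\rho R/2)^{\ell-1}/\ell!\leq2t(e\rho/2)^{\ell-1}$. These terms sum to $O(te^{-R})=o(1)$.

It remains to account for rounding. Squared Hellinger distance is subadditive over sums of measures, and one atom contributes at most $1$ to $\sum_\ell F(\ell)$. Also $(\sqrt J-\sqrt{\lfloor J\rfloor})^2\leq1/J\leq s^{-1/2}$ for $J=J_i^\pm$. So rounding moves each of $F_P$ and $F_Q$ by at most $(R+1)s^{-1/2}=o(1)$ in squared Hellinger distance. Now \eqref{eq:principle} gives $\liminf V\geq a-\alpha$. Let $a\to1$.

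\paragraph{Theorem~\ref{thm:thresholds}(c)}
Let $\tau=\max\{1/M_\gamma(P_X),t^{-2}\}$, so that $\tau t^{3/2}\to0$. Fewer than $M_\gamma(P_X)$ atoms have mass above $\tau$, and hence $P_X\{p(X)\leq\tau\}\geq\gamma$. Put
\[\omega_\ell=\int_{p\leq\tau}p^{\ell-1}e^{-sp}\,\mathsf{d}P_X,\qquad q_0=\tau^{1/2}t^{-3/4},\qquad J=\lfloor\omega_2e^{sq_0}/q_0^2\rfloor.\]
Then $sq_0\to0$ and $Jq_0=O(\tau/q_0)\to0$. Let $Q$ keep the atoms of $P_X$ with mass above $\tau$. Replace the rest of $P_X$ by $J$ atoms of mass $q_0$ and by nonatomic mass
\[a=\omega_1-Jq_0e^{-sq_0}\geq\gamma-o(1).\]
By construction, $F_P(1)=F_Q(1)$ and $|F_P(2)-F_Q(2)|\leq(tq_0)^2\to0$. Moreover,
\[\sum_{\ell\geq3}|F_P(\ell)-F_Q(\ell)|=O(t^3\tau^2+t^3\tau q_0)\to0.\]
The claim follows from \eqref{eq:principle}.

\paragraph{Theorem~\ref{thm:staircase}}
Let $M\gg n^{1+1/(2r+2)}$, where we now allow $r=0$ with $\kappa_0=1$. We may assume that $\kappa_r>\alpha$. In particular, $G$ has more than $r$ support points. Fix $a\in(\alpha,\kappa_r)$ and define the linear functional
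\[\Lambda(g)=\E\big[g(Mp(X))e^{-sp(X)}\big]-a\,g(0).\]
For nonzero $g$ of degree at most $r$, the limit of $\Lambda(g^2)$ is at least $(1-a/\kappa_r)\int g^2\,\mathsf{d}G>0$. So this quadratic form is uniformly positive definite for large $n$.

Gauss quadrature \citep[Chapter I]{chihara1978} then provides $r+1$ nodes $u_i$ and positive weights $\pi_i$ such that $\Lambda(g)=\sum_i\pi_ig(u_i)$ for all $g$ of degree at most $2r+1$. Each node equals $\Lambda(ug^2)/\Lambda(g^2)$, where $g$ is its Lagrange polynomial. The nodes are therefore at least $u_-$ and bounded above.

Give $Q_X$ nonatomic mass $a$, and $\lfloor M\pi_ie^{su_i/M}/u_i\rfloor$ atoms of mass $u_i/M$ for each $i$. Then $|Q|\to1$. For $\ell\leq2r+2$, the values $F_P(\ell)$ and $F_Q(\ell)$ agree up to a rounding error $O(t/M)=o(1)$. The terms with $\ell\geq2r+3$ sum to $O(t^{2r+3}/M^{2r+2})=o(1)$. Since $w_1(P)\to1$, \eqref{eq:principle} gives $\liminf V\geq1-\alpha/a$. Let $a\to\kappa_r$. \qed

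\section{Proof of Theorem~\ref{thm:valid}}

Extend the training data to an infinite i.i.d.\ sequence, independent of the test point. The three blocks are then always defined and are independent, and blocks 1 and 2 are Poisson samples from $sP$. They fail to fit in the first $N$ points with probability at most $3s/N\leq\eta$. In that case we report $[0,1]$, so this event does not reduce coverage.

Each $\Phi_j$ is a sum of independent Bernoulli and Poisson variables, so $\Var(\Phi_j)\leq f_P(j)$. By \eqref{eq:elementary},
\begin{equation}\label{eq:fit}
\E[\hel(\Phi,f_P)^2]\leq2k\rho\leq2\eta^3,\qquad\text{and so}\qquad\PP\{\hel(\Phi,f_P)>\eta\}\leq2\eta.
\end{equation}
Next, $\E\sum_x(\widehat p(\{x\})-p(x))^2=1/s$. By the Cauchy--Schwarz and Markov inequalities, $\sup_{|A|\leq n}|\widehat p(A)-P_X(A)|$ exceeds $\eta$ with probability at most $n/(s\eta^2)\leq\eta$. The event
\[\mathcal E=\Big\{\hel(\Phi,f_P)\leq\eta,\ \sup_{|A|\leq n}|\widehat p(A)-P_X(A)|\leq\eta\Big\}\]
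thus has probability at least $1-3\eta$. It depends only on block 1, and it implies $P\in\widehat{\mathcal Q}\subseteq\Ncal(P)$.

\paragraph{Off the list}
Condition on block 1, and suppose that $\mathcal E$ holds. In the first case of Step 2, $P_X(\Lcal^c)\leq\alpha_0$. In the second case, $x\notin\Lcal$ with probability $e^{-sp(x)}$, independently of $\widehat S$. The probability of miscoverage off the list is then $\miss_P(\widehat S)\leq\alpha_0$.

\paragraph{On the list}
By Hoeffding's inequality, applied conditionally on all the features, the first interval in \eqref{eq:procedure} fails with probability at most $\eta$.

For the second interval, condition on $\Lcal$. We use the following facts from \citet[Lemmas 3 and 4 and the proof of Theorem 2]{lee2021}:
\begin{equation}\label{eq:LB}
\begin{gathered}
\E Z=\sum_{x\in\Lcal}(\mu_P(x)-\mu(x))^2\big(np(x)-1+(1-p(x))^n\big),\qquad\Var(Z)\leq|\Lcal|+4\E Z,\\
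\sum_{x\in\Lcal}p(x)|\mu_P(x)-\mu(x)|\leq\sqrt{\frac{2|\Lcal|+n}{n(n-1)}\,\E Z}.
\end{gathered}
\end{equation}
By Chebyshev's inequality, $|Z-\E Z|\leq\sqrt{|\Lcal|/\eta}+\E Z/2+2/\eta$ with probability at least $1-\eta$. On that event,
\begin{equation}\label{eq:Zhat}
\E Z\leq\widehat Z\leq3\E Z+4\sqrt{|\Lcal|/\eta}+8/\eta.
\end{equation}
By \eqref{eq:LB} and Markov's inequality, the points $x\in\Lcal$ with $|\mu_P(x)-\mu(x)|>\widehat r$ then have total mass at most $\eta$.

Adding these contributions, the miscoverage probability is at most $3\eta+\alpha_0+3\eta=\alpha$. \qed

\section{Proof of Theorem~\ref{thm:length}}

\paragraph{Part (a)}
The event that the blocks do not fit and the event $\mathcal E^c$ together contribute at most $4\eta$ to the expected length.

Given $X_{N+1}=x$ and $N_x$, the probability that the blocks fit and that $x$ appears in block 1 or 2 is at most $\min\{1,2sN_x/N\}\leq\sqrt{2sN_x/N}$. Points on the list therefore contribute at most $2\sqrt{s\log(2/\eta)/N}\leq\eta$.

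Given block 1, points off the list contribute at most $\sum_bw_b(P)\E[\Leb(\widehat S^b)]$. This is zero in the first case of Step 2. For the second case, take any $S$ that is feasible in \eqref{eq:V}, and replace its sets by $[0,1]$ with probability $6\eta/\alpha$. On $\mathcal E$, the result is feasible in \eqref{eq:program}. Hence, on $\mathcal E$,
\[\sum_bw_b(P)\E[\Leb(\widehat S^b)]\leq V_{n,\eta}(P)+6\eta/\alpha+2\eta+2\sum_b|\widehat w_b-w_b(P)|.\]
The estimate $\widehat w_b$ has mean $w_b(P)$ and variance at most $w_b(P)/s$. The last sum thus has expectation at most $\sqrt{k/s}\leq\eta$. This proves the first inequality, and the second is Theorem~\ref{thm:lower}.

\paragraph{Part (b)}
Write $L=L_{n,\alpha-\eps}(P)$ and $\gamma=\alpha-8\eta$, and take $c_0\geq16$. Implied constants depend only on $\eta$, $k$ and $v$.

Theorem 1 of \citet{lee2021}, together with their reduction to binary responses, applies to any procedure valid at level $1-\alpha'$. When $\Var_P(Y\mid X)\geq v$, it bounds the length below by
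\[\tfrac13v(\gamma-\alpha'-\beta)^{3/2}\min\{M_\gamma(P_X)^{1/4}n^{-1/2},1\}\qquad\text{for any }0<\beta<\gamma-\alpha'.\]
Taking $\alpha'=\alpha-\eps$ and $\beta=\eps/4$ gives
\begin{equation}\label{eq:LBrate}
\min\{M_\gamma(P_X),n\}^{1/4}n^{-1/2}=O(L).
\end{equation}
We work on the event that $\mathcal E$ and \eqref{eq:Zhat} hold and that $N_1,N_2\leq2s$. It has probability at least $1-5\eta\geq1-\eps$, and on it the blocks fit in the sample.

First consider points on the list. If $M_\gamma(P_X)\leq n$, then on $\mathcal E$ the first case of Step 2 applies and $|\Lcal|\leq M_\gamma(P_X)$. In any case $|\Lcal|\leq2s=O(n)$. Since $\E Z\leq n\,\err_\mu^2$, it follows from \eqref{eq:Zhat} and \eqref{eq:LBrate} that $\widehat r=O(\err_\mu+L)$.

Now consider points off the list, in the second case of Step 2. Choose an invariant $C$, valid at level $1-\alpha+\eps$, with $\len_P(C)\leq L+1/n$. With $W_b$ as in \eqref{eq:W}, let $S^b=C^b$ if $W_b\geq\eta/k$, and let $S^b=\emptyset$ otherwise. The first inequality in \eqref{eq:lenC} gives
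\[\sum_b\E[\Leb(S^b)]\leq(k/\eta)(L+1/n).\]
By Lemma~\ref{lem:imitate}, \eqref{eq:w} and \eqref{eq:W}, every $Q\in\Ncal(P)$ satisfies
\[\miss_Q(S)\leq\miss_Q(S_C)+\sum_bw_b(Q)\,\PP\{W_b<\eta/k\}\leq\alpha-\eps+c\eta+8\eta.\]
This is at most $\alpha_0$ if $c_0$ is large enough, so $S$ is feasible in \eqref{eq:program}. The weights in that program lie in $[\eta/k,3]$. Therefore $\sum_b\E[\Leb(\widehat S^b)]=O(L+1/n)$, which is $O(L)$ by \eqref{eq:LBrate}. \qed

\section{Proofs of Theorem~\ref{thm:region} and Corollary~\ref{cor:targets}}

We need one more lemma.

\begin{lemma}\label{lem:heavy}
If $N\geq km$, then $\E[D(P,\widehat P)]\leq4\sqrt{km/N}$.
\end{lemma}

For our choice of $N$ this bound is at most $4\eta^3$. Combine Markov's inequality with \eqref{eq:fit}. With probability at least $1-4\eta$, the blocks fit, $\hel(\Phi,f_P)\leq\eta$, and $D(P,\widehat P)\leq4\eta^2$. On this event $P\in\widehat{\mathcal R}$, and every $Q\in\widehat{\mathcal R}$ satisfies
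\[\hel(f_P,f_Q)\leq2\eta,\qquad D(P,Q)\leq8\eta^2.\]

Fix such a $Q$ and form the hybrid $H$. By \eqref{eq:close}, $\|H-Q\|_1\leq\eta$ with probability at least $1-8\eta$. In that case $\dtv(H/|H|,Q)\leq\eta$.

Let $\phi$ be an invariant test. Given a Poisson sample, let $\tilde\phi$ apply $\phi$ to a uniformly chosen ordered subsample of size $n$, and let $\tilde\phi=0$ if there are fewer than $n$ points. By invariance, the conditional mean of $\tilde\phi$ given the sample depends only on the fingerprint. For a Poisson sample from $tH$ with at least $n$ points, the subsample is i.i.d.\ from $H/|H|$ given $H$. So \eqref{eq:enough} and Lemma~\ref{lem:hybrid} give
\[\E_P[\phi]-4\eta\leq\E_{tP}[\tilde\phi]\leq\E_{tH}[\tilde\phi]+c\eta\leq\sup_{\dtv(Q',Q)\leq\eta}\E_{Q'}[\phi]+8\eta+c\eta.\]
This proves the theorem.

For part (a) of the corollary, any $Q\in\widehat{\mathcal R}\cap\mathcal P_0$ would give $2/3\leq1/3+\eps$, which is false.

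For part (b), call the competing interval $I$, and let $Q\in\widehat{\mathcal R}$. Consider the test that rejects when $I$ does not meet $[\psi(Q)-\eps,\psi(Q)+\eps]$. It rejects with probability at most $\alpha$ at every distribution within $\eps$ of $Q$, and hence with probability at most $\alpha+\eps$ at $P$. For any $Q_1,Q_2\in\widehat{\mathcal R}$, with positive probability under $P$ the interval $I$ therefore meets both of the corresponding intervals and has length at most $\ell$. Thus $|\psi(Q_1)-\psi(Q_2)|\leq\ell+2\eps$. \qed

\section{Proofs of lemmas}\label{app:lemmas}

\subsection{Proof of Lemma~\ref{lem:hybrid}}

Let $\Poi(F)$ denote the law of independent Poisson variables with means $F_j$. The Hellinger affinity of $\Poi(F)$ and $\Poi(F')$ is $\exp\{-\frac12\sum_j(\sqrt{F_j}-\sqrt{F'_j})^2\}$, which implies
\begin{equation}\label{eq:poisson}
\dtv(\Poi(F),\Poi(F'))^2\leq\sum_j\Big(\sqrt{F_j}-\sqrt{F'_j}\Big)^2.
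\end{equation}
We first prove a conditional Poisson approximation.

\begin{lemma}\label{lem:decouple}
Let $(O_x,J_x)$ be countably many independent pairs, with $J_x\in\mathbb Z_{\geq0}^k$. Suppose that $\PP\{J_x=j\mid O_x\}\leq\theta_j$ almost surely for all $x$ and all $j\neq0$, where $\sum_{j\neq0}\theta_j\leq1/2$. Let $\Phi'_j=|\{x:J_x=j\}|$, and assume that $F_j=\E[\Phi'_j]<\infty$ for $j\neq0$. Then, with $O=(O_x)_x$,
\[\dtv\big(\mathrm{Law}(O,\Phi'),\ \mathrm{Law}(O)\otimes\Poi(F)\big)\leq3\sum_{j\neq0}\sqrt{\theta_j}.\]
\end{lemma}

\begin{proof}
Enumerate the nonzero types with $F_j>0$. Let $\mathcal F_j$ be generated by $O$ and by the sets $\{x:J_x=i\}$ for all types $i$ that precede $j$. Given $\mathcal F_j$, the events $\{J_x=j\}$ are independent, with probabilities
\[\beta_x\leq\frac{\theta_j}{1-\sum_i\theta_i}\leq2\theta_j.\]
Each $\beta_x$ is a function of $(O_x,J_x)$. So $U=\sum_x\beta_x$ is a sum of independent variables, with $\E U=F_j$ and $\Var(U)\leq2\theta_jF_j$.

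A sum of independent Bernoulli variables with means $\beta_x$ is within total variation $\sum_x\beta_x^2/\sum_x\beta_x$ of the Poisson law with the same mean \citep{barbour1984}. Together with \eqref{eq:poisson} and \eqref{eq:elementary}, this gives
\[\E\big[\dtv(\mathrm{Law}(\Phi'_j\mid\mathcal F_j),\Poi(F_j))\big]\leq2\theta_j+\E\big|\sqrt U-\sqrt{F_j}\big|\leq2\theta_j+\sqrt{2\theta_j}\leq3\sqrt{\theta_j}.\]
Both $O$ and the preceding coordinates of $\Phi'$ are $\mathcal F_j$-measurable. Summing over $j$, by the chain rule for total variation, proves the lemma.
\end{proof}

We now prove Lemma~\ref{lem:hybrid}. Let $x$ be an atom of $P_X$ or $Q_X$, and write $p=p(x)$ and $q=q(x)$. Let $Q_x(z)$ be the $Q$-mass at $x$ with mark $z$. In the Poisson sample from $tH$, let $O_x$ be the count vector generated by the mass of $P|_{A_P}$ at $x$, whether or not that mass was moved. Let $J_x$ be the count vector generated by the mass of $Q|_{A_Q^c}$ at $x$. The pairs $(O_x,J_x)$ are independent across $x$, and $O_x$ and $J_x$ are independent given $E_x$.

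We claim that
\begin{equation}\label{eq:posterior}
\PP\{x\notin A_Q\mid O_x\}\leq2e^{-(m-t)q}.
\end{equation}
Given a nonzero value of $O_x$, the variable $E_x$ is exponential conditioned on $E_x<mp$. The probability in \eqref{eq:posterior} is then at most $e^{-mq}$. For the value zero, we have $\PP\{O_x=0\}\geq e^{-tp}$ and
\[\PP\{x\notin A_Q,\ O_x=0\}\leq e^{-m\max\{p,q\}}+e^{-mq}e^{-tp}.\]
The ratio is at most $e^{-(m-t)\max\{p,q\}}+e^{-mq}$. Since $m\geq t$, this proves the claim.

For $j\neq0$, it follows from \eqref{eq:posterior} that
\[\PP\{J_x=j\mid O_x\}\leq2e^{-mq}\prod_z\frac{(tQ_x(z))^{j_z}}{j_z!}\leq2(t/m)^{|j|}\leq2(2\rho)^{|j|}=:\theta_j.\]
The middle step holds because $e^{-mq}\prod_z(mQ_x(z))^{j_z}/j_z!$ is a probability. By \eqref{eq:elementary},
\[\sum_{j\neq0}\theta_j\leq8k\rho\leq1/2,\qquad\sum_{j\neq0}\sqrt{\theta_j}\leq4k\sqrt\rho\leq4\eta.\]
Moreover, since $s=m+t$ and $t=\rho s$,
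\[\sum_x\PP\{J_x=j\}=\rho^{|j|}\sum_xe^{-sq(x)}\prod_z\frac{(sQ_x(z))^{j_z}}{j_z!}.\]
This is the contribution of the atoms to $\rho^{|j|}f_Q(j)$. The nonatomic part of $Q$ adds independent Poisson counts to the types with $|j|=1$, and their means supply the remaining contribution.

Let $\Gamma_Q$ be the law of the sum of the fingerprint determined by $O$ and an independent vector with law $\Poi((\rho^{|j|}f_Q(j))_j)$. The two parts of $H$ lie on disjoint sets, so their fingerprints add. Lemma~\ref{lem:decouple} therefore shows that $\Phi^H$ is within total variation $12\eta$ of $\Gamma_Q$.

The law of the fingerprint determined by $O$ does not depend on $Q$. When $Q=P$, the hybrid equals $P$. So the same argument shows that $\Phi^P$ is within $12\eta$ of $\Gamma_P$. Finally, $\dtv(\Gamma_P,\Gamma_Q)\leq\hel(f_P,f_Q)$ by \eqref{eq:poisson}. \qed

\subsection{Proof of Lemma~\ref{lem:imitate}}

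Given a Poisson sample, compute $(C^1,\dots,C^B)$ from a uniformly chosen ordered subsample of size $n$. If there are fewer than $n$ points, let all the sets be $[0,1]$. By invariance, the conditional law of this tuple given the sample depends only on the fingerprint. We realize it as a function of the fingerprint and an independent seed.

Let $S_H$ be the tuple obtained from a Poisson sample from $tH$. By Lemma~\ref{lem:hybrid} and \eqref{eq:enough},
\begin{equation}\label{eq:SH}
\dtv(S_H,S_C)\leq c\eta.
\end{equation}
On $A_Q^c$, the hybrid agrees with $Q$, except at the new points, which are $Q_X$-null. Apply the validity of $C$ at $H/|H|$, multiply by $|H|$, and average over $H$. This gives
\begin{equation}\label{eq:validH}
\int\PP\big\{x\notin A_Q,\ x\text{ is not sampled},\ \mu_Q(x)\notin S_H^{b(x)}\big\}\,\mathsf{d}Q_X(x)\leq\alpha'\,\E|H|.
\end{equation}

To bound the right-hand side, note that $e^{-mq}-e^{-sq}\leq tqe^{-mq}\leq t/m$. By \eqref{eq:w},
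\[\E|H|=1-\int e^{-mp}\,\mathsf{d}P_X+\int e^{-mq}\,\mathsf{d}Q_X\leq1+\sum_b\big(w_b(Q)-w_b(P)\big)+2t/m\leq1+c\eta.\]

We next bound the integrand in \eqref{eq:validH} from below. For $Q_X$-almost every $x$ with $q(x)=0$, it equals $\PP\{\mu_Q(x)\notin S_H^{b(x)}\}$. For an atom $x$, let $S_{-x}$ be the tuple computed with the same seed after deleting the points counted by $O_x$ and $J_x$. This tuple is independent of $(E_x,O_x,J_x)$. If $O_x=J_x=0$, then $x$ is not sampled and $S_H=S_{-x}$. Given $E_x$, this event fails with probability at most $t(p(x)+q(x))$. Using this bound twice, the integrand is at least
\begin{multline*}
\PP\{x\notin A_Q,\ O_x=J_x=0\}\cdot\PP\{\mu_Q(x)\notin S_{-x}^{b(x)}\}\\
\geq e^{-mq(x)}\Big(\PP\{\mu_Q(x)\notin S_H^{b(x)}\}-2t\big(p(x)+q(x)\big)\Big).
\end{multline*}
Since $qe^{-mq}\leq1/m$, the subtracted term integrates to at most $(2t/m)\sum_x(p(x)+q(x))\leq6t/m\leq\eta$. As $e^{-mq}\geq e^{-sq}$, we conclude that $\miss_Q(S_H)\leq\alpha'+c\eta$. By \eqref{eq:SH} and $|Q|\leq2$, the same bound holds for $S_C$ with a larger $c$. \qed

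\subsection{Proof of Lemma~\ref{lem:heavy}}

Fix $x$. Let $\delta_x$ be the $\ell_1$ distance between the vectors of masses, indexed by marks, that $P$ and $\widehat P$ place at $x$. Let $u\leq u'$ be the two total masses at $x$. The contribution of $x$ to $D(P,\widehat P)$ is
\[(1-e^{-mu})\delta_x+(e^{-mu}-e^{-mu'})u'\leq2\delta_x(1-e^{-mu'}).\]
Here we used $u'-u\leq\delta_x$, together with $(e^{-mu}-e^{-mu'})u'\leq(u'-u)(1-e^{-mu'})$, which follows from convexity.

If $x$ is an atom of $P_X$, then $u'\leq p(x)+\delta_x$ and $\E[\delta_x^2]\leq kp(x)/N$. Its expected contribution is therefore at most
\[2\min\{1,mp(x)\}\,\E[\delta_x]+2m\,\E[\delta_x^2]\leq2p(x)\Big(\sqrt{km/N}+km/N\Big).\]
Each observation from the nonatomic part of $P$ contributes at most $m/N^2$. In expectation these add up to at most $m/N$ times the nonatomic mass. Summing all contributions and using $km\leq N$ proves the lemma. \qed

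\end{document}
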